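# Sharp moment inequalities and Gaussian approximation in $L^p$ for Stein couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barbour, Ross and Wen bounded the even central moments of a random variable $W$ that admits a Stein coupling. We find the best possible bound under their hypotheses, for every real $p\ge2$. Their exponential factor disappears. We then show that $W$ can be coupled to a Gaussian variable with an $L^p$ error whose dependence on $p$ has optimal order. This requires no exchangeability, antisymmetry or boundedness. We give applications to size-bias couplings, dependency graphs and sparse random graphs.

## 1. Setting and previous results

Let $W,G,R$ be integrable and let $\mu=EW$. Following Chen and Röllin [4], we call $(W,W',G,R)$ an *approximate Stein coupling* if

$$E[G(f(W')-f(W))]=E[(W-\mu)f(W)]+E[Rf(W)]\tag{1}$$

whenever the expectations exist. It is *exact* if $R=0$. Given $\sigma>0$, usually the standard deviation of $W$, put

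$$D=W'-W,\qquad \bar R=E[R\mid W],\qquad \Gamma=E[GD\mid W]-\sigma^2 .$$

Throughout, $N$ and $Z$ are standard normal. The distance $\mathcal W_p(X,Y)$ is the minimum of $\|X-Y\|_p$ over all couplings of the two laws. The letter $C$ denotes absolute constants unless stated otherwise.

**Moment bounds.** Suppose that $A,B>0$, $0\le\varepsilon<1$, $t\geq 0$, and

$$\|G\|_p\le A,\qquad \|D\|_p\le B,\qquad |\bar R|\le\varepsilon|W-\mu|+T,\qquad \|T\|_p\le t.\tag{2}$$

Set

$$a=\frac A{1-\varepsilon},\qquad t'=\frac t{1-\varepsilon},\qquad z=\sqrt{\frac{(p-1)B}{a}},\qquad \Psi(x)=a\Big[\Big(1+\frac Bx\Big)^{p-1}-1\Big].$$

The main theorem of Barbour, Ross and Wen [1, Theorem 2.1] says that, for even integers $p$,

$$\|W-\mu\|_p\le\Psi(az)+t'\le\sqrt{(p-1)aB}\;e^{z}+t'.\tag{3}$$

For exact couplings, [1] also gives the following two bounds.

- If $\|W'-\mu\|_p\le\|W-\mu\|_p$ and $p\geq 2$ is an integer, then $\|W-\mu\|_p\le\sqrt{2(p-1)AB}$ (Theorem 2.2 there).
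- If $p$ is even, $\sigma^2=\operatorname{Var}W\ge e(p-1)B^2$, and the bracket below is positive, then (Theorem 2.4 there)

$$\|W-\mu\|_p\le\sigma\|N\|_p\Big(1-(p-1)\frac{\|\Gamma\|_{p/2}}{\sigma^2}-\frac{e^{5/2}\sqrt{p-2}}{2}\,\frac{AB^2}{\sigma^3}\Big)^{-1/2}.\tag{4}$$

Chatterjee [3] had earlier treated exchangeable pairs. I know of no improvement of these bounds for general Stein couplings.

**Wasserstein bounds.** A bound on $\mathcal W_p(W-\mu,\sigma N)$ is stronger than a moment comparison, because this distance dominates $\big|\|W-\mu\|_p-\sigma\|N\|_p\big|$. Such bounds are known under additional structure.

Building on Bonis [2], Fang and Koike [5, Corollary 2.1] treated exchangeable pairs with $E[D\mid W]=-\lambda(W+\bar R)$. In this case $G=D/(2\lambda)$. With $\mu=0$ and $\sigma=1$, they proved

$$\mathcal W_p(W,N)\le C\Big(\|\bar R\|_p+\sqrt p\,\|\Gamma\|_p+p\,\big\|\lambda^{-1}E[D^4\mid W]\big\|_p^{1/2}\Big).\tag{5}$$

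Zhang and Xie [11] treat Stein couplings that satisfy an additional antisymmetry condition. Stein kernels are treated by Ledoux, Nourdin and Peccati [8]. Laha and Austern [7] prove strong coupling inequalities for Stein kernels and for statistics with bounded differences.

For locally dependent sums, the bound in [5] loses a factor $\log n$. Liu and Austern [9] obtain the rate $n^{-1/2}$ for each fixed $p$ and large $n$, with an unspecified constant $C_p$.

## 2. New results

**Theorem 1 (the optimal form of (3)).** *Let $p\ge2$ be real.*

*(a) The supremum of $\|W-\mu\|_p$ over all approximate Stein couplings satisfying (2) equals the unique positive root $x_*$ of $x=\Psi(x)+t'$. Moreover,*

$$x_*\le\sqrt{(p-1)aB}\;\frac z{\log(1+z)}+t'\le\sqrt{(p-1)aB}+\frac{(p-1)B}2+t'.\tag{6}$$

*For $p>2$, $x_*$ is strictly smaller than both bounds in (3).*

*(b) If also $\|W'-\mu\|_p\le x:=\|W-\mu\|_p$, then*
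$$(1-\varepsilon)x^2\le(p-1)AB+tx .$$
*The constant $p-1$ cannot be lowered, even for exact couplings.*

For even $p$ and $W\in L^p$, the inequality $x\le\Psi(x)+t'$ is an intermediate step in [1]. What is new in (a) is that it is sharp, that it holds for real $p$ without assuming $W\in L^p$, and that it yields (6). Part (b) removes the factor $\sqrt2$ from [1, Theorem 2.2].

By (a), any further progress must use more information than (2). The next two theorems use $\Gamma$, as (4) does.

**Theorem 2 (two-sided moment comparison).** *Let $p\ge3$ and $W,W',G,R\in L^p$. Then*

$$\Big|\|W-\mu\|_p-\sigma\|N\|_p\Big|\le\max\Big\{2p\|D\|_p,\ \ 2\|\bar R\|_p+4\sqrt p\,\frac{\|\Gamma\|_{p/2}}\sigma+10p\,\frac{\|GD^2\|_{p/3}}{\sigma^2}\Big\}.$$

Unlike (4), this is two-sided and has no smallness condition. The contribution of $\Gamma$ is also smaller by a factor of order $p$.

Our principal result upgrades the moment comparison to a coupling.

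**Theorem 3 (Gaussian approximation in $L^p$).** *Let $p\ge2$, and let $(W,W',G,R)$ be any approximate Stein coupling with components in $L^{2p}$. Put $Q=|G||D|^3$ and*

$$\ell=\mathcal W_{2p}(W,W')+\frac{\|E[GD^2\mid W]\|_{2p}}{\sigma^2}+\frac{\big(\|E[Q\mid W]\|_p+\|E[Q\mid W']\|_p\big)^{1/2}}\sigma .$$

*Then*

$$\mathcal W_p(W-\mu,\sigma N)\le C\Big(\|\bar R\|_{2p}+\sqrt p\,\frac{\|\Gamma\|_p}\sigma+p\,\ell\Big).\tag{7}$$

*In particular, for an exact coupling with $\sigma^2=\operatorname{Var}W$,*

$$\mathcal W_p(W-\mu,\sigma N)\le C\Big(\sqrt p\,\frac{\|\Gamma\|_p}\sigma+p\,\frac{\|G\|_{6p}\|D\|_{6p}^2}{\sigma^2}\Big).\tag{8}$$

In Theorems 2 and 3, neither of the orders $\sqrt p$ and $p$ can be lowered (Section 6).

To my knowledge, (7) is the first such bound for arbitrary Stein couplings. It has the same form as (5). Indeed, for an exchangeable pair with $\sigma=1$ and $\|\Gamma\|_{2p}\le1$, Cauchy–Schwarz gives $\ell\le C\|\lambda^{-1}E[D^4\mid W]\|_{2p}^{1/2}$. The costs of the generality are that the order of the norms is doubled and that the result is one-dimensional.

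In the proofs we subtract $\mu$ from $W$ and $W'$, so that $\mu=0$. In Sections 4 and 5 we also divide all four variables by $\sigma$, so that $\sigma=1$. Write $\psi_p(w)=|w|^{p-1}\operatorname{sgn}w$. We use the standard bounds
$$\sqrt{p/e}\le\|N\|_p\le\sqrt p\qquad(p\ge 2).$$
The lower one follows from Stirling's bound $E|N|^p\ge\sqrt{2/e}\,((p+1)/e)^{p/2}$.

## 3. Proof of Theorem 1

The function $\Psi$ decreases strictly from $\infty$ to $0$. So $x_*$ exists and is unique, and for $x>0$ we have $x\le\Psi(x)+t'$ if and only if $x\le x_*$.

**Upper bounds.** Let $\chi$ be the projection onto $[-M,M]$. Put $f=\psi_p\circ\chi$, $Y=|\chi(W)|$ and $y=\|Y\|_p$. Since $\chi$ is 1-Lipschitz,

$$|f(W')-f(W)|\le(p-1)|D|\int_0^1(Y+v|D|)^{p-2}\,dv .$$

By (1), (2), Hölder's inequality and Minkowski's inequality,

$$
\begin{aligned}
(1-\varepsilon)y^p\le(1-\varepsilon)E[|W|Y^{p-1}]
&\le(p-1)AB\int_0^1(y+vB)^{p-2}dv+ty^{p-1}\\
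&=A\big[(y+B)^{p-1}-y^{p-1}\big]+ty^{p-1}.
\end{aligned}
$$

Thus $y\le x_*$. Letting $M\to\infty$ gives $\|W\|_p\le x_*$.

In case (b), we may now take $f=\psi_p$ in (1). We have
$$\psi_p(W')-\psi_p(W)=(p-1)D\int_0^1|W+vD|^{p-2}dv,$$
and $\|W+vD\|_p\le x$ by convexity. Hölder's inequality gives $(1-\varepsilon)x^p\le(p-1)ABx^{p-2}+tx^{p-1}$, as claimed.

**Estimates for $x_*$.** Note that $az=\sqrt{(p-1)aB}$ and $az^2=(p-1)B$. Put $x_1=az^2/\log(1+z)$. Then

$$\Psi(x_1+t')\le\Psi(x_1)\le a\big(e^{(p-1)B/x_1}-1\big)=az\le x_1 ,$$

so $x_*\le x_1+t'$. The second inequality in (6) follows from $\log(1+z)\ge2z/(2+z)$.

For $p>2$, Bernoulli's inequality gives $\Psi(az)>az$. Hence $x_*>az$, and so $x_*=\Psi(x_*)+t'<\Psi(az)+t'$.

**Extremal couplings.** Fix $\rho>1$ and $n\ge1$. Let $w_0=0$ and $w_j=\rho^j$ for $j\ge1$. Let $K$ have law $\pi_j=\pi_0\rho^{-jp}$ on $\{0,\dots,n\}$, and let $\xi$ be an independent uniform sign. Put $W=\xi w_K$. Then $EW=0$ and $E|W|^p=n\pi_0$.

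Set $b_j=\sum_{i=j}^n\pi_iw_i$ and $b_{n+1}=0$. Summing a geometric series gives

$$b_j\le\frac{\pi_jw_j}{1-\rho^{1-p}}\qquad(1\le j\le n).\tag{9}$$

Given $f$, let $h(w)=E[\xi f(\xi w)]$. Since $h(0)=0$, summation by parts gives

$$\sum_{j=1}^nb_j\big(h(w_j)-h(w_{j-1})\big)=\sum_{j=1}^n\pi_jw_jh(w_j)=E[Wf(W)].\tag{10}$$

*Sharpness in (a).* Take $W'=\xi w_{K+1}$ and $G=\xi b_{K+1}/\pi_K$. By (10), this is an exact Stein coupling. By (9), $|G|\le\rho^K1_{\{K<n\}}/(\rho^{p-1}-1)$. Therefore

$$\frac{\|G\|_p}{\|W\|_p}\le\frac1{\rho^{p-1}-1},\qquad\frac{\|D\|_p^p}{\|W\|_p^p}=(\rho-1)^p+\frac{\rho^p}n .$$

Choose $\rho=1+B/x_*$ and $\theta=1-\varepsilon-t/x_*$. The equation for $x_*$ says that $\theta x_*=A(\rho^{p-1}-1)$, so $0<\theta\le1$.

Given $0<x<x_*$, rescale the triple so that $\|W\|_p=x$. Then $(W,W',\theta G,(\theta-1)W)$ is an approximate Stein coupling. It has $\|\theta G\|_p\le A$, and it satisfies the remainder condition in (2) with $T=t|W|/x_*$. As $n\to\infty$, $\|D\|_p\to Bx/x_*<B$. So (2) holds for large $n$, and the supremum is $x_*$.

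*Sharpness in (b).* Take $W'=\xi w_{K-1}$ and $G=-\xi b_K/\pi_K$ when $K\ge1$, and $W'=G=0$ when $K=0$. This is an exact coupling by (10), and $|W'|\le|W|$. By (9),

$$\limsup_{n\to\infty}\frac{\|G\|_p\|D\|_p}{\|W\|_p^2}\le\frac{1-\rho^{-1}}{1-\rho^{1-p}} .$$

The right side tends to $1/(p-1)$ as $\rho\downarrow1$. ∎

## 4. Proof of Theorem 2

Write $\psi=\psi_p$, $B=\|D\|_p$, $\gamma=\|\Gamma\|_{p/2}$ and $\kappa=\|GD^2\|_{p/3}$. Let $Z$ be independent of the coupling. For $0\le s\le1$, put
$$c=\sqrt{1-s^2},\qquad Y_s=sW+cZ,\qquad m(s)=\|Y_s\|_p .$$

The function $m$ is continuous on $[0,1]$, and it is positive and $C^1$ on $[0,1)$. Apply (1) conditionally on $Z$, and use Gaussian integration by parts:

$$
\begin{aligned}
m^{p-1}m'&=E[(W-sZ/c)\psi(Y_s)]\\
&=-E[\bar R\psi(Y_s)]+sE[\Gamma\psi'(Y_s)]+E\big[G\big(\psi(Y_s+sD)-\psi(Y_s)-sD\psi'(Y_s)\big)\big].
\end{aligned}
$$

By Taylor's theorem and Hölder's inequality, the last term is at most $\frac12s^2p^2\kappa(m+B)^{p-3}$ in absolute value. Hence, wherever $m(s)\ge pB$,

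$$|m'(s)|\le\|\bar R\|_p+\frac{sp\gamma}{m(s)}+\frac{es^2p^2\kappa}{2m(s)^2}.\tag{11}$$

Let $M=\max\{m(0),m(1)\}$ and $\Delta=|m(1)-m(0)|\le M$. If $M\le2pB$, we are done.

Otherwise, start at the endpoint where $m=M$ and stop when $m$ first equals $M-\Delta/2$. On this interval $m\ge M/2>pB$. Integrating (11) over it gives

$$\frac\Delta2\le\|\bar R\|_p+\frac{p\gamma}M+\frac{2ep^2\kappa}{3M^2}.$$

The theorem follows, since $M\ge\|N\|_p\ge\sqrt{p/e}$, $2\sqrt e<4$ and $4e^2/3<10$. ∎

## 5. Proof of Theorem 3

We use Gaussian interpolation, as in [10, 8, 2, 5]. Without symmetry, this method meets two obstacles.

1. The Taylor term containing $GD^2$ does not cancel, and integrating it along the interpolation produces a logarithm.
2. The test functions are controlled only under the law being interpolated, whereas (1) also evaluates them at $W'$.

We remove both by interpolating from a random perturbation $V$ of $W$. Its conditional mean is chosen to cancel the $GD^2$ term. Its law is chosen to dominate a fixed multiple of the laws of both $W$ and $W'$.

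In this section $c=\sqrt{1-s^2}$ and $p'=p/(p-1)$. The first lemma is the known interpolation bound. We include its short one-dimensional proof.

**Lemma 4.** *Let $V\in L^p$ be independent of $Z$. Put $Y_s=sV+cZ$ and $v_s(Y_s)=E[V-sZ/c\mid Y_s]$. For $0<s_0<1$,*

$$\mathcal W_p(Y_{s_0},Z)\le\int_0^{s_0}\|v_s(Y_s)\|_p\,ds .$$

*Proof.* The distribution function of $Y_s$ is $F(s,y)=E\,\Phi((y-sV)/c)$. It is $C^1$ on $[0,1)\times\mathbb R$. With $\zeta=(y-sV)/c$ and $\varphi=\Phi'$,

$$\partial_yF=E[\varphi(\zeta)/c]>0,\qquad\partial_sF=-E[(V-s\zeta/c)\varphi(\zeta)/c].$$

By Bayes' formula, $v_s=-\partial_sF/\partial_yF$. Hence the quantile function $q_s$ of $Y_s$ satisfies $\partial_sq_s=v_s(q_s)$. Integrate in $s$ and apply Minkowski's inequality in $L^p(0,1)$. ∎

The second lemma is a Taylor estimate that holds for increments of any size and involves only the two endpoints.

**Lemma 5.** *Let $f$ be bounded and measurable, and let $0<s<1$. Put*
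$$g(x)=Ef(sx+cZ),\qquad H(x)=\|f(sx+cZ)\|_{p'},\qquad u=\sqrt p\,s/c .$$
*Then $|g^{(j)}(x)|\le Cu^jH(x)$ for $0\le j\le3$. For $0\le j<k\le3$ and all real $x,y$,*

$$\Big|g^{(j)}(x+y)-\sum_{l=0}^{k-j-1}g^{(j+l)}(x)\frac{y^l}{l!}\Big|\le Cu^k|y|^{k-j}\big(H(x)+H(x+y)\big).\tag{12}$$

*Proof.* With $\tau=sy/c$ we have $g(x+y)=E[f(sx+cZ)e^{\tau Z-\tau^2/2}]$. Differentiating gives

$$g^{(k)}(x+y)=(s/c)^kE\big[f(sx+cZ)\,\mathrm{He}_k(Z-\tau)\,e^{\tau Z-\tau^2/2}\big],$$

where $\mathrm{He}_k$ is the $k$th Hermite polynomial.

Suppose that $u|y|\le1$, that is, $\tau^2\le1/p$. Then $\|e^{\tau Z-\tau^2/2}\|_{2p}=e^{(2p-1)\tau^2/2}\le e$, and $\|\mathrm{He}_k(Z-\tau)\|_{2p}\le Cp^{k/2}$ for $0\le k\le3$. Hölder's inequality gives
$$|g^{(k)}(x+y)|\le Cu^kH(x).$$
Taking $y=0$ proves the first claim. Taylor's theorem then proves (12) for $u|y|\le1$.

If $u|y|>1$, bound each term on the left of (12) separately by the first claim. Then use $u^{j+l}|y|^l\le u^k|y|^{k-j}$ for $0\le l\le k-j$. ∎

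Now write
$$\varrho=\|\bar R\|_{2p},\qquad\gamma=\|\Gamma\|_p,\qquad\alpha=E[GD^2\mid W],\qquad\mathcal E=\varrho+\sqrt p\,\gamma+p\ell .$$
The argument uses $\ell$ only as an upper bound, so we may assume $0<\ell<\infty$.

**Step 1: a preliminary moment bound.** Let $q=2p\ge4$ and $x=\|W\|_q$. Then $\|W'\|_q\le x+\ell$.

Take $f=\psi_q$ in (1) and expand $\psi_q(W')$ to second order about $W$. The remainder is at most $q^3|D|^3(|W|^{q-4}+|W'|^{q-4})$. Conditioning on $W$ or $W'$ and applying Hölder's inequality, we get

$$x^q\le\varrho x^{q-1}+q(1+\gamma)x^{q-2}+q^2\ell x^{q-3}+q^3\ell^2\big(x^{q-4}+(x+\ell)^{q-4}\big).$$

If $x\ge q\ell$, this implies $x^2\le\varrho x+q(6+\gamma)$. So in all cases

$$\|W\|_{2p}\le C(\sqrt p+\mathcal E).\tag{13}$$

If $\sqrt p\,\ell\ge1$, then $\sqrt p\le\mathcal E$, and (7) follows from $\mathcal W_p(W,N)\le\|W\|_p+\|N\|_p$. From now on assume that

$$c_0:=\sqrt p\,\ell<1 .$$

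**Step 2: the perturbation.** On an extension of the probability space, choose $W^\circ$ with the law of $W'$ and with $\|W^\circ-W\|_{2p}=\mathcal W_{2p}(W,W')$. Define

$$S_0=0,\qquad S_1=W^\circ-W,\qquad S_2=\tfrac32\alpha-S_1 .$$

Let $\iota$ be uniform on $\{0,1,2\}$ and independent of everything else. Put $S=S_\iota$ and $V=W+S$. Writing $\mathcal L$ for the law, we have

$$\|S\|_{2p}\le2\ell,\qquad E[S\mid W]=\frac\alpha2,\qquad\mathcal L(W)\le3\mathcal L(V),\qquad\mathcal L(W')\le3\mathcal L(V).\tag{14}$$

**Step 3: the velocity.** Apply Lemma 4 to this $V$, and fix $0<s<1$. Let $f$ be bounded with $\|f(Y_s)\|_{p'}\le1$. In the notation of Lemma 5, $g'(x)=(s/c)E[Zf(sx+cZ)]$, so

$$E[v_s(Y_s)f(Y_s)]=E[Vg(V)-g'(V)].$$

Also $\|H(V)\|_{p'}=\|f(Y_s)\|_{p'}\le1$. By (14), $\|H(W)\|_{p'}\le3$ and $\|H(W')\|_{p'}\le3$.

Define the Taylor remainders

$$r_1=g(W')-g(W)-Dg'(W)-\tfrac12D^2g''(W),\qquad r_2=g'(V)-g'(W)-Sg''(W).$$

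By (1) and (14), respectively,

$$
\begin{aligned}
E[Wg(W)]&=-E[\bar Rg(W)]+E[(1+\Gamma)g'(W)]+\tfrac12E[\alpha g''(W)]+E[Gr_1],\\
E[g'(V)]&=E[g'(W)]+\tfrac12E[\alpha g''(W)]+E[r_2].
\end{aligned}
$$

The terms containing $\alpha$ cancel on subtraction. Thus

$$
\begin{aligned}
E[Vg(V)-g'(V)]={}&E[Sg(V)]-E[\bar Rg(W)]+E[\Gamma g'(W)]\\
&+E[W(g(V)-g(W))]+E[Gr_1]-E[r_2].
\end{aligned}
$$

By Lemma 5 and Hölder's inequality, the first three terms are bounded in absolute value by $C\ell$, $C\varrho$ and $Cu\gamma$. For the other three, use (12) with $(j,k)=(0,1)$, $(0,3)$ and $(1,3)$:

$$
\begin{aligned}
|E[W(g(V)-g(W))]|&\le Cu\,E\big[|WS|(H(W)+H(V))\big]\le Cu\,\ell\,\|W\|_{2p},\\
|E[Gr_1]|&\le Cu^3E\big[Q\,(H(W)+H(W'))\big]\le Cu^3\ell^2,\\
|E[r_2]|&\le Cu^3E\big[S^2(H(W)+H(V))\big]\le Cu^3\ell^2 .
\end{aligned}
$$

In the middle line we conditioned on $W$ and on $W'$ before applying Hölder's inequality. Taking the supremum over $f$ gives, by duality,

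$$\|v_s(Y_s)\|_p\le C\big(\ell+\varrho+u\gamma+u\ell\|W\|_{2p}+u^3\ell^2\big).\tag{15}$$

**Step 4: integration.** Let $s_0=\sqrt{1-c_0^2}$. Then

$$\int_0^{s_0}u\,ds\le\sqrt p,\qquad\int_0^{s_0}u^3ds\le p^{3/2}\int_0^{s_0}\frac{s\,ds}{(1-s^2)^{3/2}}\le\frac{p^{3/2}}{c_0}=\frac p\ell .$$

Lemma 4 and (15) give
$$\mathcal W_p(Y_{s_0},N)\le C(\mathcal E+c_0\|W\|_{2p}).$$
Since $1-s_0\le c_0$, we also have
$$\|Y_{s_0}-W\|_p\le c_0\|W\|_{2p}+2\ell+c_0\sqrt p .$$
Finally, $c_0\sqrt p=p\ell\le\mathcal E$ and $c_0<1$, so (13) gives $c_0\|W\|_{2p}\le C\mathcal E$. This proves (7).

For (8), undo the normalisation and put $A=\|G\|_{6p}$, $B=\|D\|_{6p}$. Taking $f(w)=w-\mu$ in (1) gives $\sigma^2=E[GD]\le AB$. Hence

$$\ell\le B+\frac{AB^2}{\sigma^2}+\frac{\sqrt{2AB^3}}\sigma\le\frac{4AB^2}{\sigma^2}.\tag{16}$$

This completes the proof. ∎

## 6. The orders in Theorems 2 and 3 are optimal

It suffices to bound $\|W-\mu\|_p-\sigma\|N\|_p$ from below. Let $\Pi_\lambda$ be Poisson with mean $\lambda$. Then $(\Pi_\lambda,\Pi_\lambda+1,\lambda)$ is an exact Stein coupling.

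**The order $p$.** For this coupling, $\sigma^2=\lambda$, $\Gamma=0$, $D=GD^2/\sigma^2=1$ and $\ell=2+\sqrt2$. Take $\lambda=p$ and let $p\to\infty$ through the integers. By Stirling's formula,

$$\|\Pi_p-p\|_p\ge p\,P(\Pi_p=2p)^{1/p}=(e/4+o(1))p,\qquad\sigma\|N\|_p=(e^{-1/2}+o(1))p .$$

Since $e/4>e^{-1/2}$, the difference is at least a constant times $p$.

**The order $\sqrt p$.** Let $\Theta>0$ be independent of $\Pi_\lambda$, with $\Theta^2$ uniform on $\{1/2,3/2\}$. Put

$$W=\Theta(\Pi_\lambda-\lambda)/\sqrt\lambda,\qquad D=\Theta/\sqrt\lambda,\qquad G=\Theta\sqrt\lambda .$$

This is an exact coupling with variance $1$ and $|\Gamma|\le1/2$. Fix $p\ge3$ and let $\lambda\to\infty$. All the error terms not involving $\Gamma$ tend to zero. However,
$$\|W\|_p-\|N\|_p\to(\|\Theta\|_p-1)\|N\|_p\ge(\|\Theta\|_3-1)\sqrt{p/e},$$
and $\|\Theta\|_3>1$.

## 7. Applications

In this section $\sigma^2=\operatorname{Var}W$, which is assumed positive wherever we divide by it.

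### 7.1 Unbounded size-bias couplings

Let $W\ge0$, and let $W'$ have the size-bias law of $W$. Then $(W,W',\mu)$ is an exact Stein coupling. If $D\in L^{4p}$, Theorem 1 gives $W\in L^{4p}$, and (16) holds with $A=\mu$ and $B=\|D\|_{4p}$. So, for $p\ge2$,

$$\mathcal W_p\Big(\frac{W-\mu}\sigma,N\Big)\le C\Big(\sqrt p\,\frac\mu{\sigma^2}\big\|E[D\mid W]-ED\big\|_p+p\,\frac\mu{\sigma^3}\|D\|_{4p}^2\Big).$$

This is an $L^p$ counterpart of the classical bound of Goldstein and Rinott [6].

### 7.2 Dependency graphs

**Corollary 6.** *Let $X_1,\dots,X_n$ be centred, with a dependency graph whose closed neighbourhoods $\mathcal N_i$ have size at most $d$. Let $W=\sum_iX_i$, $p\ge2$ and $b=\max_i\|X_i\|_{6p}<\infty$. Then*

$$\mathcal W_p(W/\sigma,N)\le C\,p\,nd^2b^3/\sigma^3 .$$

There is no logarithm, no restriction on $n$, and the dependence on $p$ is explicit. For fixed $p$, the result of [9] needs fewer moments.

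*Proof.* Take $G=-nX_I$ and $D=-\sum_{j\in\mathcal N_I}X_j$, with $I$ an independent uniform index. This is the standard exact coupling [4]. It has $\|G\|_{6p}\le nb$ and $\|D\|_{6p}\le db$.

The variable $\Gamma$ is the conditional expectation, given $W$, of
$$\sum_i\sum_{j\in\mathcal N_i}\big(X_iX_j-E[X_iX_j]\big).$$
This sum has at most $nd$ terms. Each has $L^p$ norm at most $2b^2$ and a dependency neighbourhood of size at most $4d^2$. Applying (6) to the same type of coupling for this sum gives
$$\|\Gamma\|_p\le4b^2\sqrt{pnd^3}+4pd^2b^2 .$$
The triangle inequality gives $\|\Gamma\|_p\le2ndb^2$. Using the first bound when $pd\le n$ and the second otherwise, we obtain $\|\Gamma\|_p\le8b^2\sqrt{pnd^3}$. Now apply (8) and $\sigma^2\le ndb^2$. ∎

### 7.3 Neighbourhood statistics of sparse random graphs

Give the pairs $e$ of $\{1,\dots,n\}$ independent, identically distributed marks $\omega_e$ from a finite set containing $0$, with $P(\omega_e\ne0)\le\lambda/n$. The pairs with nonzero marks are the edges. This includes the Erdős–Rényi graph $G(n,\lambda/n)$.

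Let $\mathcal B_r(i,\omega)$ be the labelled, marked subgraph induced by the vertices within distance $r$ of $i$, and let $|\mathcal B_r(i,\omega)|$ be its number of vertices. A *local sum with parameters $(\lambda,r,\beta)$*, where $\beta\ge0$, is a sum $W=\sum_iX_i$ in which $X_i$ is a function of $\mathcal B_r(i,\omega)$ and $|X_i|\le|\mathcal B_r(i,\omega)|^\beta$.

From now on, $C$ may depend on $\lambda,r,\beta$. For $G(n,\lambda/n)$ and integer $p$, [1, Theorem 4.2] gives, with explicit constants,
$$\|W-\mu\|_p\le C\sqrt n\,p^{(1+2\beta)r+1/2}.$$
We remove $r$ from the exponent, and obtain Gaussian behaviour for $p$ up to a power of $n$.

**Theorem 7.** *For every local sum and every $p\ge2$,*

$$\|W-\mu\|_p\le C\min\big\{\sqrt n\,p^{1+\beta},\ \sqrt{np}+n^{1/4}p^{3/2+\beta}\big\}.\tag{17}$$

*If $2\le p\le n^{1/(8+8\beta)}$, then*

$$\mathcal W_p(W-\mu,\sigma N)\le Cpn/\sigma^2.\tag{18}$$

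*In particular, when $\sigma^2$ has order $n$, we have $\|W-\mu\|_p=\sigma\|N\|_p+O(p)$ uniformly in this range.*

*Proof.* **Ball sizes.** The size $|\mathcal B_r(i,\omega)|$ is stochastically dominated by the total size $T_r$ of generations $0,\dots,r$ of a branching process with binomial offspring of mean at most $\lambda$. We have $Ee^{T_0}=e$ and
$$Ee^{T_{k+1}}\le\exp\{1+\lambda(Ee^{T_k}-1)\}.$$
Hence ball sizes have $L^q$ norm at most $Cq$ for all $q\ge1$.

**The coupling and its reversal.** We use the resampling coupling of [1]. Let $\omega'$ be an independent copy of $\omega$. Let $I_j$ be the set of pairs that meet the vertex set of $\mathcal B_r(j,\omega)$. Define two configurations:

- $\eta^j$ equals $\omega$ on $I_j$ and $\omega'$ elsewhere;
- $\zeta^j$ equals $\omega'$ on $I_j$ and $\omega$ elsewhere.

Then $\mathcal B_r(j,\eta^j)=\mathcal B_r(j,\omega)$, so the map $(\omega,\omega')\mapsto(\eta^j,\zeta^j)$ is an involution. It only swaps corresponding coordinates, so it preserves the probability of each configuration. Thus $\eta^j$ and $\zeta^j$ are independent copies of $\omega$. In particular, $X_j(\omega)=X_j(\eta^j)$ is independent of $\zeta^j$.

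Let $J$ be an independent uniform index and let $\bar X_j=X_j(\omega)-EX_j$. It follows that

$$(W,W',G)=\big(W(\omega),\,W(\zeta^J),\,-n\bar X_J\big)$$

is an exact Stein coupling with $\mathcal L(W')=\mathcal L(W)$. Applying the involution shows that it has the same law as

$$\big(W(\eta^J),\,W(\omega'),\,-n\bar X_J\big).\tag{19}$$

**Locality.** Regard $\hat\omega=(\omega,\omega')$ as a marked graph with zero mark $(0,0)$ and edge probability at most $2\lambda/n$. It contains all the edges of $\omega,\omega',\eta^j$ and $\zeta^j$. Put $K_j=|\mathcal B_{3r}(j,\hat\omega)|$.

The configurations $\zeta^j$ and $\omega$ differ only on edges of $\hat\omega$ that have an endpoint within $\hat\omega$-distance $r$ of $j$. If $X_i(\zeta^j)\ne X_i(\omega)$, one of these edges lies in $\mathcal B_r(i,\hat\omega)$. Then $i$ is within $\hat\omega$-distance $2r$ of $j$.

Consequently $D_j=W(\zeta^j)-W(\omega)$ is a function of $\mathcal B_{3r}(j,\hat\omega)$, and $|D_j|\le2K_j^{1+\beta}$. The same holds for $\tilde D_j=W(\omega')-W(\eta^j)$. Also $|\bar X_j|\le CK_j^\beta$.

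Hence $\|G\|_p\le Cnp^\beta$ and $\|D\|_p\le Cp^{1+\beta}$. Theorem 1(b) now gives the first bound in (17), for all local sums.

**Conditional moments.** For $k=1,2,3$, each of
$$\sum_j\bar X_jD_j^k,\qquad\sum_j|\bar X_j||D_j|^k,\qquad\sum_j|\bar X_j||\tilde D_j|^k$$
is $C$ times a local sum with parameters $(2\lambda,\,3r,\,(k+1)(1+\beta)-1)$. Each has mean $O(n)$. Apply the bound just proved to these sums, and use conditional Jensen's inequality, with the representation (19) when conditioning on $W'$. This gives

$$\big\|E[|G||D|^k\mid W]\big\|_p+\big\|E[|G||D|^k\mid W']\big\|_p\le C\big(n+\sqrt n\,p^{(k+1)(1+\beta)}\big).\tag{20}$$

Let $x=\|W-\mu\|_p$. Identity (1) and the mean value theorem give

$$x^p\le(p-1)E\big[|GD|\big(|W-\mu|^{p-2}+|W'-\mu|^{p-2}\big)\big].$$

By (20) with $k=1$ and Hölder's inequality, $x^2\le Cp(n+\sqrt n\,p^{2+2\beta})$. This is the second bound in (17).

**Gaussian approximation.** Let $p\le n^{1/(8+8\beta)}$. The sum $E[GD\mid\hat\omega]=-\sum_j\bar X_jD_j$ has mean $\sigma^2$. Applying the second bound in (17) to it gives
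$$\|\Gamma\|_p\le C\big(\sqrt{np}+n^{1/4}p^{5/2+2\beta}\big)\le C\sqrt{np}.$$

Next, $\mathcal W_{2p}(W,W')=0$. So (20), used with $k=2$ at order $2p$ and with $k=3$ at order $p$, gives
$$\ell\le C(n/\sigma^2+\sqrt n/\sigma).$$
Since $\sigma^2\le Cn$ by (17), Theorem 3 yields (18). ∎
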